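# Scattering for a cubic Schrödinger system with mutual absorption: the critical weight and classes of large data

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study, for $t>0$ and $x\in\mathbb R$,
$$
(i\partial_t+\tfrac12\partial_x^2)u_1=-i|u_2|^2u_1,\qquad (i\partial_t+\tfrac12\partial_x^2)u_2=-i|u_1|^2u_2,\qquad u(0)=\varphi. \tag{1}
$$
Write $U(t)=e^{it\partial_x^2/2}$, $\mathcal Ff=\hat f$ for the unitary Fourier transform, and $H^{k,s}=\{f:\langle x\rangle^sf\in H^k\}$. For $\varphi\in L^2$, the standard argument of Tsutsumi [11] gives a unique solution in $C([0,\infty);L^2)\cap L^4_{\rm loc}([0,\infty);L^\infty)$. It is global because
$$
\|u_j(t)\|_2^2+2\int_0^t\|u_1u_2\|_2^2\,dt'=\|\varphi_j\|_2^2. \tag{2}
$$
We say that $u$ *scatters with separation* if, for some $\varphi^+\in L^2$,
$$
\lim_{t\to\infty}\|u(t)-U(t)\varphi^+\|_2=0,\qquad \hat\varphi_1^+\hat\varphi_2^+=0\ \text{ a.e.}
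$$

### Previous results

Li, Nishii, Sagawa and Sunagawa [7] proved scattering with separation, with $\hat\varphi^+\in L^\infty$, for data small in $H^2\cap H^{1,1}$. For the same class they gave criteria for $\varphi_j^+\ne0$ in [8]. Their survey [9, §4] keeps this hypothesis, and I know of no stronger scattering theorem for the Cauchy problem (1).

For the scalar cubic equation, the method of Hayashi and Naumkin [4] treats small data with weight $\langle x\rangle^s$, $s>1/2$. It uses the boundedness of $\hat\varphi$ and loses a small power of $t$ in the weighted norm, so it does not reach $s=1/2$. The large-data theory of Kita and Shimomura [6] applies to (1) when $u_1=u_2$. Chen's recent $L^2$ theory [3] for the defocusing scalar equation relies on complete integrability.

### New results

**Theorem 1.** There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\varphi\in L^2$ satisfy
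$$
\int_{\mathbb R}\min(x^2,R^2)\,|\varphi(x)|^2dx\le\varepsilon_0R\qquad\text{whenever}\quad R\,\|\varphi_1\|_2\|\varphi_2\|_2\ge\varepsilon_0. \tag{3}
$$
Then $u$ scatters with separation, and as $t\to\infty$,
$$
\mathcal FU(-t)u(t)-\hat\varphi^+=O_{L^\infty}\big((\log t)^{-1/2}\big)+O_{L^2}(t^{-1/16}). \tag{4}
$$
If also $\varphi\in H^{0,s}$ for some $s>1/2$, with any norm, then $\hat\varphi^+\in C_0(\mathbb R)$ and
$$
\|\mathcal FU(-t)u(t)-\hat\varphi^+\|_\infty+t^{1/2}\Big\|u(t)-\frac{e^{ix^2/2t}}{\sqrt{it}}\hat\varphi^+\Big(\frac xt\Big)\Big\|_\infty=O\big((\log t)^{-1/2}\big). \tag{5}
$$
In general, $O$ cannot be replaced by $o$ in (5).

**Corollary 2.** Each of the following conditions on $\varphi\in L^2$ implies (3).

* **(a)** $\sup_{R>0}R\int_{|x|>R}|\varphi|^2dx\le\varepsilon_0/2$.
* **(b)** $\||x|^s\varphi\|_2^2\,(\|\varphi_1\|_2\|\varphi_2\|_2)^{2s-1}\le\varepsilon_0^{2s}$ for some $s\in[\frac12,1]$.
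* **(c)** $\varphi=(\psi_1,\delta\psi_2)$, where $\psi\in H^{0,1/2}$ is arbitrary and $|\delta|\le\delta_0(\psi)$.

*Proof.* The integral in (3) equals $\int_0^R2r\int_{|x|>r}|\varphi|^2dx\,dr$, which gives (a). For (b), use $\min(x^2,R^2)\le|x|^{2s}R^{2-2s}$. For (c), note that $R^{-1}\int\min(x^2,R^2)|\psi|^2\to0$ as $R\to\infty$, by dominated convergence. ∎

Theorem 1 therefore contains the main theorem of [7]. It needs no derivatives, allows one component to be arbitrarily large, and gives the sharp uniform rate.

It also reaches the scale-invariant weight $|x|^{1/2}$, even in the weak form (a). For example, (a) admits $\varphi_j=c_j\langle x\rangle^{-1}$ with small $c_j$, for which $\hat\varphi$ is unbounded. The exponent $1/2$ is the limit of small-data theory. If $s<1/2$, the symmetry $\varphi\mapsto\lambda\varphi(\lambda x)$ makes every datum small in $H^{0,s}$, so a small-data theorem there would be a theorem for all data.

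In the next two results both components may be large.

**Theorem 3.** For every $\psi\in H^{0,s}$ with $s>1/2$, the solution with data $\varphi=U(T)\psi$ scatters with separation for all $T\ge T_0(\psi)$.

**Theorem 4.** Let $\varphi\in H^{0,1}$ be of any size. If $\sup_{t\ge1}t^{1/2}\|u(t)\|_\infty<\infty$, then $u$ scatters with separation.

I do not prove scattering for all large data. Theorem 4 reduces that problem, in $H^{0,1}$, to the linear decay bound.

### Method

The main step, Lemma 8, propagates a critical Besov norm without loss and without a bound on the amplitude. Absorption gives a gain where the amplitude is large, and dispersion gives a gain elsewhere.

Several tools are borrowed. The reduction to an ODE goes back to [4, 7]. We use it in the wave-packet form of Ifrim and Tataru [5], after the pseudo-conformal transformation as in [12]. We use Strichartz estimates on short intervals as in [2], and a normal form in the spirit of [10]. A related non-resonance appears in [1].

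We use the standard Strichartz estimates in the following form. If $(\partial_t-\frac i2\partial_x^2)f=G$ on an interval containing $t_0$, then
$$
\|f\|_{L^4L^\infty}+\|f\|_{L^8L^4}\lesssim\|f(t_0)\|_2+\min\big(\|G\|_{L^1L^2},\|G\|_{L^{4/3}L^1}\big).
$$

## 2. Preliminaries

For $z\in\mathbb C^2$ put $N(z)=(|z_2|^2z_1,|z_1|^2z_2)$ and $\mu(z)=\min(|z_1|,|z_2|)$. Note that $|N(z)|=|z||z_1z_2|$. Define $v$ and $F$ by
$$
u(t,x)=(it)^{-1/2}e^{ix^2/2t}v(t,x/t),\qquad F=v_1v_2.
$$
Then $v(t)=\mathcal F[e^{ix^2/2t}U(-t)u(t)]$ and
$$
t\partial_tv=\frac i{2t}\partial_y^2v-N(v). \tag{6}
$$
The scaling symmetry of (1) becomes $v(t,y)\mapsto v(Tt,T^{-1/2}y)$.

### Differences

Let $\delta_hf=f(\cdot+h)-f$ and
$$
D(t,h)=\|\delta_hv(t)\|_2^2=\|(e^{-ihx}-1)U(-t)u(t)\|_2^2.
$$
The last expression is continuous down to $t=0$. For fixed $h$ set
$$
d=\delta_hv,\qquad m=v+\tfrac12d,\qquad n=\delta_hN(v),\qquad Q=\operatorname{Re}(n\cdot\bar d).
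$$
Since $\|v\|_\infty^2=t\|u\|_\infty^2$, equation (6) gives
$$
t\partial_tD=-2\int Q\,dy,\qquad |\partial_tD|\lesssim\|u(t)\|_\infty^2D. \tag{7}
$$

**Lemma 5.** We have
$$
Q=|\delta_hF|^2+\tfrac12|d_1d_2|^2+2\operatorname{Re}(\overline{m_1m_2}\,d_1d_2)\ \ge\ \tfrac12|\delta_hF|^2-4\mu(m)^2|d|^2.
$$

*Proof.* Note that $\delta_hF=m_1d_2+m_2d_1$ and
$$
F(\cdot+h)+F=2m_1m_2+\tfrac12d_1d_2. \tag{8}
$$
For $z=m\pm d/2$ we have $N(z)\cdot\bar d=z_1z_2\,\overline{(\delta_hF\pm d_1d_2)}$. Subtracting gives the identity. If, say, $|m_2|\le|m_1|$, then
$$
2|m_1m_2d_1d_2|=2|m_2d_1|\,|\delta_hF-m_2d_1|\le\tfrac12|\delta_hF|^2+4|m_2d_1|^2.\qquad∎
$$

### Averages

Write $\kappa_a=a^{-1}\kappa(\cdot/a)$. If $\kappa$ is bounded, has mean zero and is supported in $[-1,1]$, then
$$
\|\kappa_a*f\|_p^2\lesssim a^{2/p-2}\int_0^a\|\delta_hf\|_2^2\,dh,\qquad2\le p\le\infty. \tag{9}
$$
For $p=2$, write $\kappa_a*f=\int\kappa_a(h)\delta_{-h}f\,dh$. For $p=\infty$, bound $|\kappa_a*f(y)|^2$ by $Ca^{-2}\iint_{[y-a,y+a]^2}|f(y')-f(y'')|^2$ and use $\|\delta_{2h}f\|_2\le2\|\delta_hf\|_2$. The other cases follow by interpolation.

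Fix an even, nonnegative $\chi\in C_c^\infty(-1,1)$ with integral one, and let $P_af=\chi_a*f$. Suppose $f\in L^2$ and $\|\delta_hf\|_2\lesssim\beta h^{1/2}$ for $0<h\le1$. Then for $0<a\le1$,
$$
\begin{aligned}
\|\partial^kP_af\|_p&\lesssim\beta a^{1/p-k}&&(k=1,2;\ 2\le p\le\infty),\\
\|f-P_af\|_p+\|\delta_af\|_p&\lesssim_p\beta a^{1/p}&&(2\le p<\infty),\\
\|P_af-P_1f\|_\infty&\lesssim\beta\log(2/a).
\end{aligned} \tag{10}
$$
These follow from (9) by dyadic telescoping, together with $\|\delta_af\|_p\le2\|f-P_af\|_p+a\|\partial P_af\|_p$.

Our two main quantities, both compatible with scaling, are
$$
\gamma(t)=P_{t^{-1/2}}v(t),\qquad B(t)^2=\sup_{0<h\le t^{-1/2}}\frac{D(t,h)}h.
$$

**Lemma 6.** Define $e$ by $t\partial_t\gamma=-N(\gamma)+e$. If $B(t)\le1$, then
$$
\|e/\langle\gamma\rangle\|_\infty\lesssim B,\qquad\|e/\langle\gamma\rangle\|_2\lesssim t^{-1/4}B,\qquad\|P_{t^{-1/2}}F-\gamma_1\gamma_2\|_\infty\lesssim B^2.
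$$

*Proof.* By scaling take $t=1$. Then
$$
e=\big(\tfrac12(y\chi)'+\tfrac i2\chi''\big)*v+N(\gamma)-P_1N(v).
$$
The convolution term is controlled by (9).

Let $\rho=|v-\gamma|+|\partial_y\gamma|$, so that $\|\rho\|_p\lesssim B$ for $2\le p\le6$. For $k=2,3$,
$$
V_k(y):=\int\chi(y-y')|v(y')-\gamma(y)|^kdy'\lesssim\int_{y-1}^{y+1}\rho^k.
$$
Hence $\|V_k\|_2+\|V_k\|_\infty\lesssim B^k$. Expand $N(v(y'))$ and $F(y')$ about $\gamma(y)$. The linear terms average to zero, so
$$
|P_1N(v)-N(\gamma)|\lesssim|\gamma|V_2+V_3,\qquad|P_1F-\gamma_1\gamma_2|\le V_2.\qquad∎
$$

### The limiting ODE

**Lemma 7.** Suppose $z'=-N(z)+e$ on $[0,\infty)$ with $e\in L^1$, and let $E(\tau)=\int_\tau^\infty|e|$. Then $|z(\tau)|\le|z(0)|+E(0)$, and $z$ has a limit $z^+$ with
$$
z_1^+z_2^+=0,\qquad|z(\tau)-z^+|\le6\big(\tau^{-1/2}+E(\tau/2)\big).
$$

*Proof.* Almost everywhere, $|z|'\le|e|$ and $|z_j|'\le-|z_{3-j}|^2|z_j|+|e|$. Thus $\mu(z)'\le-\mu(z)^3+|e|$.

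Fix $\tau>0$. On $[\tau/2,\tau]$ the function $f(\tau')=\mu(z(\tau'))-\int_{\tau/2}^{\tau'}|e|$ satisfies $f'\le-f_+^3$, so $f(\tau)\le\tau^{-1/2}$. Therefore
$$
\mu(z(\tau))+E(\tau)\le\varrho:=\tau^{-1/2}+E(\tau/2).
$$
Say $\mu(z(\tau))=|z_2(\tau)|$. Then for all $\tau'\ge\tau$,
$$
|z_2(\tau')|+\int_\tau^{\tau'}|z_1|^2|z_2|\le\varrho.
$$
At later times when $|z_1|>\varrho$, we thus have $|z_1'|\le|z_1|^2|z_2|+|e|$. So the part of the path $z_1|_{[\tau,\infty)}$ outside the disc of radius $\varrho$ has length at most $2\varrho$.

It follows that $|z_1(\tau')-z_1(\tau)|\le4\varrho$ and $|z_2(\tau')-z_2(\tau)|\le2\varrho$. Since $\varrho\to0$ as $\tau\to\infty$, the lemma follows. ∎

## 3. The critical estimate

Set $c=1/200$.

**Lemma 8.** Let $0<\beta\le\eta\le1$. Suppose that $B(t)\le\beta$ and $\|\gamma_1\gamma_2(t)\|_\infty\le\eta$ on $I=[1,t_1]\subset[1,2]$. Then, with an absolute constant $C$,
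$$
D(t_1,h)\le D(1,h)+C\beta^2h\,(\eta h)^c,\qquad0<h\le1.
$$

*Proof.* We show that
$$
D(t_1,h)-D(1,h)\le C\beta^2\min\big(\eta h^{1/2},\,h^{1+1/100}\big). \tag{11}
$$
The geometric mean with weights $c$ and $1-c$ then gives the lemma.

By the triangle inequality, (10) applies to $v(t)$ for $t\in I$. With $w=m-\gamma$ we get
$$
\|w\|_p\lesssim_p\beta,\qquad\|d\|_p\lesssim_p\beta h^{1/p}\qquad(2\le p<\infty). \tag{12}
$$

**Step 1: a crude bound.** We have $\mu(m)\le\eta^{1/2}+|w|$. By (7), Lemma 5, Hölder's inequality and (12), for $0<\nu\le1/2$,
$$
D(t_1,h)-D(1,h)+\int_I\|\delta_hF\|_2^2\frac{dt}t\le C_\nu\,\eta\beta^2h^{1-\nu}.
$$
This proves the first bound in (11). It also gives $\int_I\|\delta_hF\|_2^2dt\lesssim_\nu h^{1-\nu}$ for all $h\in(0,1]$.

Insert this in (9) with $\nu=1/p$ and sum over dyadic scales. We find that $G=|F-P_{t^{-1/2}}F|$ satisfies
$$
\|G\|_{L^2(I;L^p)}\lesssim_p1\quad(2\le p<\infty),\qquad|F|\le C+G, \tag{13}
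$$
where the second inequality uses Lemma 6.

**Step 2: large amplitude.** By Lemma 6, (10) and $|N(\gamma)|\le\eta|\gamma|$,
$$
|\partial_t\gamma|\lesssim\langle\gamma\rangle,\qquad|\partial_y\gamma|+|\partial_y^2\gamma|\lesssim1.
$$
Hence $\langle\gamma(t,y')\rangle\sim\langle\gamma(1,y)\rangle$ for $t\in I$ and $|y-y'|\le1$. Put
$$
\Lambda=h^{-1/100},\qquad\theta(y)=\theta_0\big(\langle\gamma(1,y)\rangle/\Lambda\big),
$$
where $\theta_0$ is smooth with values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Then $|\theta'|+|\theta''|\lesssim1$. On the unit neighbourhood $\Omega$ of $\operatorname{supp}\theta$ we have $|\gamma|\lesssim\Lambda$.

Where $\theta\ne1$ we have $\Lambda\lesssim\langle\gamma\rangle\le1+|w|+|m|$. There, by (8) and (13),
$$
\Lambda\mu(m)\lesssim1+|w|^2+|m_1m_2|\lesssim1+H,\qquad H:=|w|^2+|d|^2+G+G(\cdot+h).
$$
Since $\|H\|_{L^2(I;L^{200})}\lesssim1$, Lemma 5 and (12) give
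$$
-\iint(1-\theta^2)Q\,dy\frac{dt}t\le C\Lambda^{-2}\iint(1+H^2)|d|^2\lesssim\Lambda^{-2}\beta^2h^{99/100}=\beta^2h^{1+1/100}. \tag{14}
$$

By the identity in Lemma 5, $-\theta^2Q\le-2\theta^2\operatorname{Re}(\overline{m_1m_2}\,d_1d_2)$. It remains to prove
$$
\Big|\iint\theta^2\,\overline{m_1m_2}\,d_1d_2\,dy\frac{dt}t\Big|\lesssim\beta^2h^{1+1/100}. \tag{15}
$$

**Step 3: a dispersive gain.** On $\Omega$ we have $|n|\lesssim(\Lambda^2+|w|^2+|d|^2)|d|$. Hölder's inequality and (12), with $1/p=1/2-1/50$, give
$$
\|n\|_{L^2(\Omega)}\lesssim\Lambda^2\beta h^{1/2}. \tag{16}
$$
Let $\mathcal S=\partial_t-\frac i{2t^2}\partial_y^2$ and $r=h^{4/3}$. Since
$$
\mathcal S(\theta d)=-\frac{\theta n}t-\frac i{2t^2}\big(2\partial_y(\theta'd)-\theta''d\big),
$$
we have $\|\mathcal SP_r(\theta d)\|_2\lesssim r^{-1}\beta h^{1/2}$.

Split $I$ into $O(1/r)$ intervals of length at most $r$. On each one, the Strichartz estimate in the time variable $-1/t$ bounds the $L^8L^4$ norm of $P_r(\theta d)$ by $C\beta h^{1/2}$. Summing eighth powers,
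$$
\|P_r(\theta d)\|_{L^8(I;L^4)}\lesssim r^{-1/8}\beta h^{1/2}=\beta h^{1/3}.
$$
Also, by (10), $\|(1-P_r)(\theta d)\|_4\le\sup_{|k|\le r}\|\delta_k(\theta d)\|_4\lesssim\beta r^{1/4}=\beta h^{1/3}$. Hence
$$
\|\theta d\|_{L^8(I;L^4)}\lesssim\beta h^{1/3}. \tag{17}
$$

**Step 4: smoothing the coefficient.** Let $a=h^{3/4}$ and $g=P_av$. By (10), $\|m-g\|_p\lesssim_pa^{1/p}$, and $|g|\lesssim\Lambda+\log(2/h)\lesssim\Lambda$ on $\operatorname{supp}\theta$. Therefore
$$
\|m_1m_2-g_1g_2\|_{L^2(\operatorname{supp}\theta)}\lesssim\Lambda a^{1/2}.
$$
By (17), replacing $m_1m_2$ with $g_1g_2$ in (15) costs at most
$$
C\Lambda a^{1/2}\beta^2h^{2/3}=C\beta^2\Lambda h^{25/24}\le C\beta^2h^{1+1/100}.
$$

Set $W=\theta^2\overline{g_1g_2}$. On $\operatorname{supp}\theta$ we have $|P_aN(v)|\lesssim\Lambda^3+a^{-1}\|v-\gamma\|_3^3\lesssim a^{-1}$. So $|\partial_tg|\lesssim a^{-2}$ there, by (6) and (10). Consequently
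$$
|W|+a|W_y|+a^2|W_{yy}|+a^2|W_t|\lesssim\Lambda^2. \tag{18}
$$

**Step 5: a normal form.** Let $b=h^{5/6}$. The function $K=\frac12(|y|-\chi*|y|)$ is Lipschitz, and it is supported in $[-1,1]$ because $\chi$ is even. The operator $\mathcal Rf=b^2K_b*f$ satisfies
$$
\partial_y^2\mathcal R=1-P_b,\qquad\|\mathcal R\|_{2\to2}\lesssim b^2,\qquad\|\partial_y\mathcal R\|_{2\to2}\lesssim b.
$$
Put $Z(t)=\int Wd_1\,\mathcal Rd_2\,dy$. Since $\mathcal R$ gains two derivatives, we may differentiate using $\mathcal Sd=-n/t$ and integrate by parts:
$$
\begin{aligned}
Z'={}&\frac i{t^2}\int Wd_1(d_2-P_bd_2)
+\int d_1\Big[\Big(W_t+\frac{iW_{yy}}{2t^2}\Big)\mathcal Rd_2+\frac{iW_y}{t^2}\partial_y\mathcal Rd_2\Big]\\
&-\frac1t\int W\big(n_1\mathcal Rd_2+d_1\mathcal Rn_2\big).
\end{aligned}
$$
The last integral involves $n$ only on $\Omega$. Moreover, $\|P_bd\|_2\le h\|\partial_yP_bv\|_2\lesssim\beta hb^{-1/2}$. By (16) and (18),
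$$
|Z|+\Big|Z'-\frac i{t^2}\int Wd_1d_2\Big|\lesssim\beta^2h\Lambda^2\Big[\Big(\frac hb\Big)^{1/2}+\frac ba+\Lambda^2b^2\Big]\lesssim\beta^2\Lambda^2h^{13/12}.
$$
Multiplying by $t$ and integrating by parts in time gives
$$
\Big|\iint Wd_1d_2\,dy\frac{dt}t\Big|\lesssim\beta^2\Lambda^2h^{13/12}\le\beta^2h^{1+1/100}.
$$
This proves (15). Together with (7) and (14), it proves (11). ∎

## 4. A scattering criterion

**Proposition 9.** There is an absolute $\eta\in(0,\frac12)$ with the following property. Let $u$ solve the system on $[T,\infty)$, where $T>0$, and suppose
$$
B(T)\le\eta^2,\qquad\|\gamma_1\gamma_2(T)\|_\infty\le\eta.
$$
Then $u$ scatters with separation and (4) holds. If also $D(T,h)=O(h^{1+2\lambda})$ as $h\to0$ for some $\lambda>0$, then $\hat\varphi^+\in C_0$ and (5) holds.

*Proof.* Rescale so that $T=1$. For $0\le\lambda\le c/4$ let
$$
X_\lambda(t_*)=\sup\big\{h^{-1-2\lambda}D(t,h):1\le t\le t_*,\ 0<h\le t^{-1/2}\big\}.
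$$
By (7), this is finite whenever $X_\lambda(1)$ is.

*Bootstrap.* Assume $B\le2\eta^2$ on $[1,t_*]$. The product $\Gamma=\gamma_1\gamma_2$ satisfies
$$
t\partial_t\Gamma=-|\gamma|^2\Gamma+\gamma_1e_2+\gamma_2e_1.
$$
Where $|\Gamma|\ge\eta$ we have $|\gamma|^2\ge2\eta$, so Lemma 6 bounds the last two terms by $C\eta^{3/2}|\gamma|^2$. For small $\eta$, $|\Gamma|$ is therefore decreasing there. Hence $|\Gamma|\le\eta$ on $[1,t_*]$.

Let $t\le t_*$ and $h\le t^{-1/2}$. Apply Lemma 8, rescaled, on each interval $[2^k,2^{k+1}]\cap[1,t]$. On that interval $B^2\le2^{-k\lambda}X_\lambda(t_*)$. Summing,
$$
D(t,h)-D(1,h)\le C\eta^cX_\lambda(t_*)\,h\sum_{1\le2^k\le h^{-2}}2^{-k\lambda}(2^{k/2}h)^c\le C'\eta^cX_\lambda(t_*)\,h^{1+2\lambda}.
$$
Here $C'$ is absolute. For small $\eta$ we conclude that
$$
X_\lambda(t_*)\le2X_\lambda(1). \tag{19}
$$
With $\lambda=0$, this improves the assumption to $B\le\sqrt2\,\eta^2$. The Gronwall bound from (7) is uniform in $h$, so the assumption then extends beyond $t_*$. By continuity, (19) holds for all $t_*$.

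*Convergence.* From now on constants may depend on the solution. We have $t\partial_t|\gamma|\le|e|\le C_0\eta^2\langle\gamma\rangle$ with $C_0$ absolute. For small $\eta$ this gives $\|\gamma(t)\|_\infty\lesssim t^{1/8}$. By Lemma 6,
$$
\|e(t)\|_2+\|E(t)\|_2\lesssim t^{-1/8},\qquad\text{where } E(t,y):=\int_t^\infty|e(t',y)|\frac{dt'}{t'}. \tag{20}
$$
Apply Lemma 7 with $\tau=\log t$, for almost every $y$. We obtain a limit $\gamma^+$ with $\gamma_1^+\gamma_2^+=0$ and
$$
|\gamma(t)-\gamma^+|\le6(\log t)^{-1/2}+6E(\sqrt t),\qquad|\gamma(t)|\le|\gamma(1)|+E(1)\in L^2. \tag{21}
$$
By dominated convergence, $\gamma(t)\to\gamma^+$ in $L^2$. Define $\hat\varphi^+=\gamma^+$.

Let $f=U(-t)u(t)$. Both $\hat f-\gamma$ and $v-\gamma$ are Fourier transforms of functions bounded by $C\min(1,x^2/t)|f|$. Also
$$
\int\min(1,h^2x^2)|f|^2dx\lesssim\frac1h\int_0^hD(t,h')\,dh'. \tag{22}
$$
Taking $h=t^{-1/2}$ gives $\|\hat f-\gamma\|_2+\|v-\gamma\|_2\lesssim t^{-1/4}$. This proves scattering with separation, and (4).

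*Uniform convergence.* Under the extra hypothesis we may assume $0<\lambda\le c/4$. By (19), $B(t)\lesssim t^{-\lambda/2}$. Lemma 6 and Gronwall's inequality then show that $\gamma$ is bounded and that $\|E(t)\|_\infty\lesssim t^{-\lambda/2}$.

By (19), the right side of (22) is $O(h^{1+2\lambda})$ for $h\le t^{-1/2}$. Apply Cauchy–Schwarz on $|x|\le\sqrt t$ and on the dyadic shells outside it. This gives
$$
\|\hat f-\gamma\|_\infty+\|v-\gamma\|_\infty\lesssim t^{-\lambda/2}. \tag{23}
$$
Now (21) yields (5). Finally, $\gamma^+$ is a uniform limit of the functions $\gamma(t)\in C_0$. ∎

## 5. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Let $M=\|\varphi_1\|_2\|\varphi_2\|_2$. If $M=0$, the solution is free and the conclusions are immediate. Otherwise assume $\|\varphi_2\|_2\le\|\varphi_1\|_2$ and set $T=(\varepsilon_0/M)^2$. For $0<h\le T^{-1/2}$, condition (3) gives
$$
D(0,h)\le4h^2\int\min(x^2,h^{-2})|\varphi|^2dx\le4\varepsilon_0h.
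$$
Write $|u_1|^2u_2=\bar u_1(u_1u_2)$. The Strichartz estimate on $[0,T]$ and (2) give
$$
\|u_2\|_{L^4L^\infty}\lesssim\|\varphi_2\|_2+T^{1/4}\|u_1\|_{L^\infty L^2}\|u_1u_2\|_{L^2L^2}\le M^{1/2}+T^{1/4}M.
$$
Hence $\int_0^T\|u_2\|_\infty^2dt\lesssim T^{1/2}M+TM^2\lesssim\varepsilon_0$.

By Lemma 5 and (7), $\partial_tD\le8\|u_2\|_\infty^2D$. So $B(T)^2\lesssim\varepsilon_0$. By Cauchy–Schwarz and (2), $\|\gamma_1\gamma_2(T)\|_\infty\lesssim T^{1/2}M=\varepsilon_0$. Proposition 9 therefore applies when $\varepsilon_0$ is small.

If $\varphi\in H^{0,s}$ with $s>1/2$, then $D(T,h)\lesssim D(0,h)\lesssim h^{\min(2s,2)}$. So the second part of the proposition applies as well.

*Sharpness of (5).* Take admissible data with $\varphi_1=\varphi_2\ne0$. Then $u_1=u_2$, and separation forces $\varphi^+=0$. Suppose either term in (5) were $o(\tau^{-1/2})$, where $\tau=\log t$. By (23), $\|\gamma\|_\infty+\|v\|_\infty=o(\tau^{-1/2})$.

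Since $\partial_\tau|\gamma_1|\ge-|\gamma_1|^3-|e|$, for large $\tau$ we get $\partial_\tau(\tau^{1/4}|\gamma_1|)\ge-\tau^{1/4}|e|$. Integrating to infinity and using (20) gives $\|\gamma(t)\|_2\lesssim t^{-1/8}$. Hence $\|u(t)\|_2\lesssim t^{-1/8}$.

On the other hand, (2) gives $\partial_t\|u_1\|_2^2\ge-2\|u\|_\infty^2\|u_1\|_2^2$. Here $\|u\|_\infty^2$ is locally integrable and is $o(1/t)$, so $\|u_1(t)\|_2\gtrsim t^{-1/16}$ for large $t$. This is a contradiction. ∎

**Proof of Theorem 3.** We may take $s\le1$. Translate time so that $u(T)=U(T)\psi$; this does not affect the conclusion. The function $v^T(t,y)=v(Tt,y)$ solves
$$
t\partial_tv^T=\frac i{2Tt}\partial_y^2v^T-N(v^T),\qquad v^T(1)=U(-1/T)\hat\psi.
$$
Let $z$ solve $t\partial_tz=-N(z)$ with $z(1)=\hat\psi$. It stays in $H^s$ for all $t\ge1$, because $|z|$ is nonincreasing and $\|N(z)\|_{H^s}\lesssim\|z\|_\infty^2\|z\|_{H^s}$. From $t\partial_t|z_1z_2|\le-2|z_1z_2|^2$ we get $|z_1z_2|\le1/(2\log t)$.

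Fix $L=e^{1/\eta}$. As $T\to\infty$, the linear propagators converge strongly to the identity on $H^s$, uniformly for times in $[1,L]$. The map $N$ is Lipschitz on bounded subsets of $H^s$. Duhamel's formula and Gronwall's inequality therefore give $v^T\to z$ in $C([1,L];H^s)$.

In particular, $v(LT)$ is bounded in $H^s$. Since $s>1/2$, it follows that $B(LT)\to0$ and $\|(\gamma-v)(LT)\|_\infty\to0$. Thus $\limsup_{T\to\infty}\|\gamma_1\gamma_2(LT)\|_\infty\le\eta/2$. For large $T$, Proposition 9 applies at time $LT$. ∎

## 6. Proof of Theorem 4

Use the time variable $\sigma=-1/t\in[-1,0)$. Then
$$
\partial_\sigma v=\tfrac i2v_{yy}-|\sigma|^{-1}N(v),\qquad|v|\le A,\qquad\int_{-1}^0\|F\|_2^2\frac{d\sigma}{|\sigma|}<\infty, \tag{24}
$$
where the last bound is (2). Constants in this section may depend on $A$.

By (7), $v$ is locally bounded in $H^1$. Duhamel's formula then gives $v\in CH^1\cap C^1H^{-1}$. Let $\mathcal E=\|v_y\|_2^2$ and $\langle f,g\rangle=\int f\cdot\bar g$. Substituting for $v_{yy}$ from (24),
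$$
|\sigma|\mathcal E'=-2\operatorname{Re}\langle\partial_yN(v),v_y\rangle=4\operatorname{Im}\langle\partial_\sigma v,N(v)\rangle=4\operatorname{Im}\langle\partial_\sigma F,F\rangle. \tag{25}
$$
The first equality gives $|\sigma\mathcal E'|\lesssim\mathcal E$. The last shows that only positive time frequencies of $F$ can increase $\mathcal E$, whereas free waves have none.

**Step 1: $\mathcal E$ is integrable.** We claim that on each interval $J=[-2^{-k},-2^{-k-1}]$, $k\ge0$,
$$
\int_J|\sigma|\mathcal E'\,d\sigma\le\frac12\int_J\mathcal E\,d\sigma+C\int_J\|F\|_2^2\frac{d\sigma}{|\sigma|}. \tag{26}
$$
Summing (26) and integrating the left side by parts gives $\int_{-1}^0\mathcal E\,d\sigma<\infty$.

The three terms in (26) scale alike, and $A$ is scale invariant. So we may rescale to $J=[-2,-1]$. Put $Y^2=\int_J(\mathcal E+\|F\|_2^2)$. By Gronwall's inequality, $\sup_J\mathcal E\lesssim\int_J\mathcal E$. We can therefore choose $\zeta\in C_c^\infty(-2,-1)$, with $0\le\zeta\le1$ and depending only on $A$, such that
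$$
\int_J(1-\zeta^4)|\sigma\mathcal E'|\le\frac14\int_J\mathcal E.
$$
Let a tilde denote the Fourier transform in $\sigma$, with dual variable $\omega$. By (25) and Plancherel,
$$
\int\zeta^4|\sigma|\mathcal E'\,d\sigma=4\int\omega\,\|\widetilde{\zeta^2F}(\omega)\|_2^2\,d\omega.
$$
We will show that
$$
\|1_{\omega\ge\lambda}\widetilde{\zeta^2F}\|_{L^2}\lesssim Y/\lambda\qquad\text{for dyadic }\lambda\ge16. \tag{27}
$$
The preceding integral is then at most $4\lambda_0\int_J\|F\|_2^2+CY^2/\lambda_0$ for every dyadic $\lambda_0\ge16$. Taking $\lambda_0$ large proves (26).

Choose $\sigma_0\in J$ with $\|F(\sigma_0)\|_2\le Y$, and let $v^0=v(\sigma_0)$. Duhamel's formula and $|N(v)|\le A|F|$ give $\|v-v^0\|_2\lesssim Y$ on $J$. The bounded function $q=\zeta(v-v^0)$ satisfies
$$
(\partial_\sigma-\tfrac i2\partial_y^2)q=\zeta'(v-v^0)-\zeta|\sigma|^{-1}N(v)+\tfrac i2\zeta v^0_{yy}.
$$
The operator on the left has symbol $i(\omega+\xi^2/2)$. The first two terms on the right are $O(Y)$ in $L^2_{\sigma,y}$. For the third, use the rapid decay of $\tilde\zeta$ and the bound $\xi^2/(\omega+\xi^2/2)\lesssim|\xi|$ for $\omega\ge1$. We obtain
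$$
\|1_{\omega\ge\lambda}\tilde q\|_{L^2}\lesssim Y/\lambda\qquad(\lambda\ge1). \tag{28}
$$
The same argument applies to $\zeta q$. Now
$$
\zeta^2F=\zeta^2F(\sigma_0)+v_1^0\,\zeta q_2+v_2^0\,\zeta q_1+q_1q_2,
$$
and the first three terms satisfy the bound in (27).

For the last term, let $\Delta_\nu$ be a smooth dyadic partition of the positive time frequencies, with symbols supported in $[\nu/2,2\nu]$. Put $q^+=\sum_{\nu\ge\lambda/8}\Delta_\nu q$. In space-time norms, $\|\Delta_\nu q\|_2\lesssim Y/\nu$ by (28), and $\|\Delta_\nu q\|_\infty\lesssim1$. Interpolating and summing,
$$
\|q^+\|_2+\|q^+\|_4^2\lesssim Y/\lambda.
$$
The product $(q_1-q_1^+)(q_2-q_2^+)$ has time frequencies at most $\lambda/4$. It differs from $q_1q_2$ by $q_1^+q_2+q_1q_2^+-q_1^+q_2^+$, which is $O(Y/\lambda)$ in $L^2$. This proves (27).

**Step 2: convergence.** Fix $\delta>0$. Let $V=v_1\big(1-\theta_0(|v_1|^2/\delta^2)\big)$, with $\theta_0$ as in Section 3. Where $|v_1|\ge\delta$, we have $|N_1(v)|\le|F|^2/\delta$. The chain rule therefore gives
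$$
\partial_\sigma V=\partial_yG_1+G_2,\qquad|G_1|+|V_y|\lesssim|v_y|,\qquad|G_2|\lesssim_\delta|v_y|^2+|F|^2/|\sigma|.
$$
Pair this equation with the bounded function $V(\sigma)-V(\sigma_1)$. For $\sigma_1<\sigma<0$ we get
$$
\|V(\sigma)-V(\sigma_1)\|_2^2\lesssim_\delta|\sigma_1|\mathcal E(\sigma_1)+\int_{\sigma_1}^0\Big(\mathcal E+\frac{\|F\|_2^2}{|\sigma'|}\Big)d\sigma'.
$$
Since $\mathcal E$ is integrable, the right side tends to zero along a sequence $\sigma_1\to0$. Hence $V(\sigma)$ converges in $L^2$ as $\sigma\to0$.

To remove the truncation, let $\Phi_\delta(r)=r/(1+r/\delta^2)$. Then $\Phi_\delta'\ge0$ and $r|\Phi_\delta''|\le2$. So (24) gives $\frac d{d\sigma}\int\Phi_\delta(|v_1|^2)\,dy\le C\mathcal E$, with $C$ independent of $\delta$. Consequently
$$
\|(v_1-V)(\sigma)\|_2^2\le3\int\Phi_\delta(|v_1(\sigma)|^2)\,dy\le3\int\Phi_\delta(|v_1(\sigma_1)|^2)\,dy+C\int_{\sigma_1}^0\mathcal E.
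$$
The right side is arbitrarily small if we first take $\sigma_1$ near $0$ and then $\delta$ small. Thus $v_1$ converges in $L^2$, and likewise $v_2$.

Call the limit $\hat\varphi^+$. Then $U(-t)u(t)=e^{-ix^2/2t}\mathcal F^{-1}v\to\varphi^+$ in $L^2$. Since $v$ is bounded, $F\to\hat\varphi_1^+\hat\varphi_2^+$ in $L^2$. The last bound in (24) forces this product to vanish. ∎
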